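\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Ga}{\boldsymbol{\Gamma}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}

\begin{document}

\title[Discrete definable sets in closed asymptotic couples]{Discrete Definable Sets in Closed Asymptotic Couples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aschenbrenner, van den Dries, and van der Hoeven proved that in a closed asymptotic couple of Hahn type, with its scalar field as a second sort, a definable set of vectors with empty interior spans a finite-dimensional space. We give a short proof from the axioms. It uses no quantifier elimination, and rests on one extension property of partial automorphisms that fix a convex subspace pointwise.
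\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The value group $\Gamma_{\T}$ of the differential field $\T$ of transseries remembers something of the derivation: the valuation of $f'/f$ depends only on the valuation of~$f$, provided the latter is nonzero. The resulting map $\psi\colon \Gamma_{\T}\setminus\{0\}\to\Gamma_{\T}$ turns $\Gamma_{\T}$ into an asymptotic couple in the sense of Rosenlicht~\cite{R}. Taking real powers also makes $\Gamma_{\T}$ an ordered vector space over $\R$. Altogether one obtains a {\em closed $H$-couple of Hahn type\/} over $\R$. Such objects were first studied in~\cite{AvdD}; their definition is in Section~\ref{prelim}, and \cite{ADH} is the general reference for $\T$.

\begin{notations}
We let $i$, $m$, $n$ range over $\N=\{0,1,2,\dots\}$, and $\kk$ is an ordered field. Subspaces, linear maps, and dimension are taken over $\kk$. An ordered vector space $\Gamma$ carries its order topology, and $A^{\ne}:=A\setminus\{0\}$ for $A\subseteq\Gamma$. Finite sets count as countable, and ``definable'' allows parameters.
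\end{notations}

\noindent
We view an $H$-couple $(\Gamma,\psi)$ over $\kk$ as a two-sorted structure $\Ga$, with one sort for vectors and one for scalars. Our subject is the main result of Aschenbrenner, van den Dries, and van der Hoeven in \cite{Rev}:

\begin{theorem}[{\cite[Theorem~5.7]{Rev}}]\label{thm}
Let $(\Gamma,\psi)$ be a closed $H$-couple of Hahn type over $\kk$. For a set $X\subseteq\Gamma$ definable in $\Ga$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ spans a finite-dimensional subspace of $\Gamma$;
\item[(ii)] $X$ is discrete;
\item[(iii)] the interior of $X$ in $\Gamma$ is empty.
\end{enumerate}
\end{theorem}

\noindent
The case $\Gamma=\Gamma_{\T}$, $\kk=\R$ is \cite[Theorem~0.1]{Rev}. It is used there to show that $\T$ defines subsets of $\Gamma_{\T}$ which this two-sorted structure does not define.

\subsection*{What makes a short proof possible?}
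The substance of the theorem is (iii)~$\Rightarrow$~(i). The proof in \cite{Rev}, the only one we know of, constructs extensions and closures of $H$-couples, eliminates quantifiers over a fixed scalar field, classifies simple extensions, and then extends scalars to get a relative quantifier elimination for~$\Ga$. Many of its case distinctions concern the top of the set $\Psi$ of values of $\psi$, where an extension can create a gap or a largest value.

We stay inside one saturated model and never move the top of $\Psi$. Suppose $X$ spans an infinite-dimensional space. Then it still does so modulo a small enough convex subspace $\Delta\ne\{0\}$. A final segment of $\Psi$ lies in a single coset of $\Delta$, and we consider only partial automorphisms that fix $\Delta$, this coset, and all scalars pointwise. Such a map extends to any new vector, and the image of that vector can be chosen freely in a coset of $\Delta$ (Proposition~\ref{ext}). The first assertion makes these maps elementary, and the second then puts a coset of $\Delta$ inside $X$. Apart from the basic properties of $\aleph_1$-saturated structures, everything needed is proved below.

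Several ingredients are borrowed. The chains of Section~\ref{sec:ext}, their monotonicity, and the idea of perturbing a vector without changing its type come from \cite[Lemma~2.8, Proposition~4.1, Lemma~4.5]{Rev}. Lemma~\ref{contr} is a case of \cite[Lemma~6.5.4(i)]{ADH}, and Lemma~\ref{imm} is the usual pseudolimit argument of valuation theory. Gehret, Kaplan, and Pynn-Coates~\cite{GKP} analyze definable sets modulo the same kind of convex subgroup, for the couple of logarithmic transseries and with quantifier elimination at hand. What we add is the back-and-forth system over $\Delta$, and the recursion that copies a chain from its far end.

\section{Preliminaries}\label{prelim}

\noindent
An {\em $H$-couple over $\kk$\/} is an ordered vector space $\Gamma$ over $\kk$ together with a map $\psi\colon\Gamma^{\ne}\to\Gamma$ satisfying the axioms below. In them $\alpha,\beta\in\Gamma^{\ne}$, and we write $\alpha^\dagger:=\psi(\alpha)$ and $0^\dagger:=\infty>\Gamma$.
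\begin{enumerate}
\item[(AC1)] $(\alpha+\beta)^\dagger\ge\min(\alpha^\dagger,\beta^\dagger)$;
\item[(AC2)] $(c\alpha)^\dagger=\alpha^\dagger$ for nonzero $c\in\kk$;
\item[(AC3)] if $\alpha>0$, then $\alpha+\alpha^\dagger>\beta^\dagger$;
\item[(HC)] if $0<\alpha\le\beta$, then $\alpha^\dagger\ge\beta^\dagger$.
\end{enumerate}
We call $\alpha^\dagger$ the {\em value\/} of $\alpha$. Put $\Psi:=\psi(\Gamma^{\ne})$, and $A^\dagger:=\{\alpha^\dagger:\alpha\in A\}$ for a subspace~$A$; thus $\infty\in A^\dagger$. The couple is of {\em Hahn type\/} if whenever $\alpha,\beta\in\Gamma^{\ne}$ have the same value, $(\alpha-c\beta)^\dagger>\alpha^\dagger$ for some $c\in\kk$. It is {\em closed\/} if $\Psi$ is downward closed in $\Gamma$ and every element of $\Gamma$ has the form $\alpha+\alpha^\dagger$ with $\alpha\ne0$. A closed couple satisfies
\begin{equation}\tag{$*$}\label{star}
\text{$\Psi$ is nonempty, is downward closed, and has no largest element.}
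\end{equation}
Indeed, $\Gamma\ne\{0\}$, and if $p=\alpha+\alpha^\dagger\in\Psi$, then $\alpha<0$ by (AC3), so $\alpha^\dagger>p$.

\medskip\noindent
{\em From now on $(\Gamma,\psi)$ is an $H$-couple of Hahn type over $\kk$ satisfying \eqref{star}.}

\subsection*{Dominant terms}
If $\alpha^\dagger<\beta^\dagger$, then $|\beta|<|\alpha|$ by (HC), so $\alpha+\beta$ has the same sign as $\alpha$; it has the same value as $\alpha$ by (AC1) and (AC2). Hence if one term of a finite sum has smaller value than all the others, the sum has the sign and the value of that term. We call it the {\em dominant term}. In particular, nonzero vectors with distinct values are linearly independent.

\begin{lemma}\label{contr}
If $p<q$ in $\Psi$, then $(q-p)^\dagger>p$.
\end{lemma}
\begin{proof}
Take $\alpha>0$ with $\alpha^\dagger=p$. By (AC2) and (AC3) we have $0<q-p<c\alpha$ for all $c>0$ in $\kk$, so $(q-p)^\dagger\ge p$. Suppose equality holds. Hahn type gives $q-p=c\alpha+\beta$ with $c\ne0$ and $\beta^\dagger>p$. Then $q-p$ and $q-p-\frac{c}{2}\alpha$ both have the sign of $c$. So $c>0$ and $q-p>\frac{c}{2}\alpha$, a contradiction.
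\end{proof}

\noindent
For $\mu\in\Psi$ put
$$\Delta_\mu\ :=\ \{\gamma\in\Gamma:\ \gamma^\dagger\ge\mu\}.$$
This is a nonzero convex subspace of $\Gamma$, so its cosets are open. Vectors with distinct values $<\mu$ are linearly independent modulo $\Delta_\mu$. By Lemma~\ref{contr},
\begin{equation}\label{top}
\{p\in\Psi:\ p\ge\mu\}\ \subseteq\ \mu+\Delta_\mu.
\end{equation}

\subsection*{The two-sorted structure}
The primitives of $\Ga$ are those of the ordered group $\Gamma$ and the ordered field $\kk$, the scalar multiplication, and the graph of $\psi$. We also allow $\Ga$ to carry any further relations on the sort $\kk$. The language of \cite[Section~5]{Rev} has symbols for $\Psi$, for a distinguished vector, and for a division map from pairs of vectors to scalars, as well as default values. These add no definable subsets of $\Gamma$. Note that our standing assumptions are first-order properties of $\Ga$.

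\section{Extending Partial Automorphisms}\label{sec:ext}

\noindent
{\em In this section $\Ga$ is $\aleph_1$-saturated, $\mu\in\Psi$ is fixed, and $\Delta:=\Delta_\mu$.} A subspace $A$ of $\Gamma$ is {\bf admissible} if
$$\Delta\subseteq A,\qquad \psi(A^{\ne})\subseteq A,\qquad A/\Delta\text{ has countable dimension.}$$
For such $A$, the set $A^\dagger$ contains every $p\ge\mu$ in $\Psi$, and only countably many $p<\mu$. In particular $\mu\in A$.

\begin{lemma}\label{hull}
Every finite set $S\subseteq\Gamma$ is contained in an admissible subspace.
\end{lemma}
\begin{proof}
Let $A_0$ be spanned by $\Delta\cup S\cup\{\mu\}$, and let $A_{n+1}$ be spanned by $A_n$ and the elements $p<\mu$ of $A_n^\dagger$. Inductively, there are only countably many such $p$, and $A_{n+1}/\Delta$ has countable dimension. By \eqref{top}, $\bigcup_n A_n$ is admissible.
\end{proof}

\noindent
Let $\F$ be the set of order-preserving linear bijections $f\colon A\to B$ between admissible subspaces such that $f$ is the identity on $\Delta$ and
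$$f(\alpha)^\dagger\ =\ f(\alpha^\dagger)\quad\text{for all }\alpha\in A,\qquad\text{where }f(\infty):=\infty.$$
Such an $f$ fixes $\mu$, maps $A^\dagger$ onto $B^\dagger$, and has its inverse in $\F$. Suppose $g\colon E\to\Gamma$ is a linear extension of $f$ to an admissible $E$. To see that $g\colon E\to g(E)$ is in $\F$, it suffices to check for each $\xi\in E^{\ne}$ that
\begin{equation}\label{check}
g(\xi)\text{ has the sign of }\xi,\qquad g(\xi)^\dagger=g(\xi^\dagger).
\end{equation}

\begin{prop}\label{ext}
Let $f\colon A\to B$ be in $\F$ and $\gamma\in\Gamma\setminus A$. Then there is $\gamma^*\in\Gamma$ such that for every $\delta\in\Delta$, some $g\in\F$ extends $f$ and sends $\gamma$ to $\gamma^*+\delta$.
\end{prop}

\noindent
We first treat the case where $\gamma$ brings no new values.

\begin{lemma}\label{imm}
If $(A+\kk\gamma)^\dagger=A^\dagger$, then Proposition~\ref{ext} holds, and $g$ can be taken with domain $A+\kk\gamma$.
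\end{lemma}
\begin{proof}
The space $A+\kk\gamma$ is admissible. The set $\{(\gamma-\alpha)^\dagger:\alpha\in A\}\subseteq A^\dagger$ lies below $\mu$, since $\gamma\notin A\supseteq\Delta$, so it is countable. It has no largest element: $\gamma-\alpha$ has the value of some $\beta\in A^{\ne}$, and by Hahn type some $\gamma-\alpha-c\beta$ has a larger value. Choose $\alpha_n\in A$ such that the values $p_n:=(\gamma-\alpha_n)^\dagger$ are strictly increasing and cofinal in this set. For $m<n$ we have $(\alpha_n-\alpha_m)^\dagger=p_m$, and hence $\big(f(\alpha_n)-f(\alpha_m)\big)^\dagger=f(p_m)$. So by saturation there is $\gamma^*\in\Gamma$ with
$$\big(\gamma^*-f(\alpha_m)\big)^\dagger\ =\ f(p_m)\qquad\text{for all }m.$$
As $f(p_m)<\mu$, these equalities persist when an element of $\Delta$ is added to $\gamma^*$. It is therefore enough to verify \eqref{check} for the linear extension $g$ of $f$ with $g(\gamma)=\gamma^*$, and we may take $\xi=\gamma-\alpha$ with $\alpha\in A$. Pick $n$ with $p_n>\xi^\dagger$. Then $\alpha_n-\alpha=\xi-(\gamma-\alpha_n)$ has the sign and value of $\xi$. Thus the first term of
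$$g(\xi)\ =\ f(\alpha_n-\alpha)+\big(\gamma^*-f(\alpha_n)\big)$$
has the sign of $\xi$ and has value $f(\xi^\dagger)<f(p_n)$. It is dominant, which gives \eqref{check}.
\end{proof}

\subsection*{Chains}
Let $A$ be admissible and $N\in\N\cup\{\infty\}$. A {\bf chain over $A$} of length $N$ consists of elements $\gamma_i\in\Gamma$ for $i\le N$ and $\alpha_i\in A$ for $i<N$ such that, with $\beta_i:=\gamma_i-\alpha_i$,
$$\gamma_{i+1}\ =\ \beta_i^\dagger\ \notin\ A^\dagger\qquad(i<N).$$

\begin{lemma}\label{chain}
In a chain over $A$, the $\gamma_i$ with $i\ge1$ are strictly increasing and $<\mu$.
\end{lemma}
\begin{proof}
They lie in $\Psi\setminus A^\dagger$, hence below $\mu$. Let $1\le i<N$. The two terms of $\gamma_i-\mu=\beta_i+(\alpha_i-\mu)$ have different values, since $\alpha_i-\mu\in A$. Together with Lemma~\ref{contr} this gives $\gamma_i<(\gamma_i-\mu)^\dagger\le\beta_i^\dagger=\gamma_{i+1}$.
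\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext}]
Start a chain over $A$ at $\gamma_0:=\gamma$ and prolong it as far as possible; let $N$ be its length. If $N$ is finite, then $(A+\kk\gamma_N)^\dagger=A^\dagger$. For $N=0$ we are done by Lemma~\ref{imm}. For finite $N\ge1$ and $\gamma_N\notin A$, that lemma extends $f$ to $A+\kk\gamma_N$, and our chain remains a chain over this space. So we may assume that $N\ge1$, and that $\gamma_N\in A$ if $N$ is finite.

For $1\le i\le N$, say that $y\in\Gamma$ {\em matches\/} $\gamma_i$ if for all $p\in A^\dagger$,
$$\gamma_i<p\ \Rightarrow\ y<f(p),\qquad\quad \gamma_i>p\ \Rightarrow\ y>f(p).$$
The case $p=\mu$ says that $y<\mu$, and implies all cases $p>\mu$. So matching amounts to countably many inequalities. Any finitely many of them have a solution, as $f$ preserves order, and thus by saturation each $\gamma_i$ has a match. A match lies outside~$B^\dagger$, and it lies in $\Psi$ because $\Psi$ is downward closed.

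\medskip\noindent
{\bf Claim}: there are $\gamma_i^*\in\Gamma$ $(i\le N)$ such that, with $\beta_i^*:=\gamma_i^*-f(\alpha_i)$,
\begin{enumerate}
\item[(a)] $\gamma_i^*$ matches $\gamma_i$, for $1\le i\le N$;
\item[(b)] $\beta_i^*$ has the sign of $\beta_i$ and has value $\gamma_{i+1}^*$, for $i<N$;
\item[(c)] $\gamma_N^*=f(\gamma_N)$ if $N$ is finite.
\end{enumerate}

\medskip\noindent
We construct these backwards. Suppose $i<N$ and $\gamma_{i+1}^*$ matches $\gamma_{i+1}$. Since $\gamma_{i+1}^*\in\Psi$, we can choose $\beta_i^*$ as in (b), and we put $\gamma_i^*:=f(\alpha_i)+\beta_i^*$. For $\alpha\in A$, compare
$$\gamma_i-\alpha\ =\ \beta_i+(\alpha_i-\alpha),\qquad\quad \gamma_i^*-f(\alpha)\ =\ \beta_i^*+f(\alpha_i-\alpha).$$
With $p:=(\alpha_i-\alpha)^\dagger$, the terms have values $\gamma_{i+1}$, $p$ in the first sum and $\gamma_{i+1}^*$, $f(p)$ in the second. By matching, both sums have a dominant term, and in the same position. Hence they have the same sign. In particular $\gamma_i^*$ matches $\gamma_i$ if $i\ge1$, and the recursion can continue.

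If $N$ is finite, start the recursion at $f(\gamma_N)$, which matches $\gamma_N$. If $N=\infty$, then starting at a match of $\gamma_n$ for large $n$ satisfies any finitely many of the countably many conditions in (a) and (b), so saturation provides the whole sequence. This proves the claim.

\medskip\noindent
Adding an element of $\Delta$ to $\gamma_0^*$ preserves (a)--(c), since $\beta_0^*$ has value $\gamma_1^*<\mu$. So it only remains to extend $f$ to some $g\in\F$ with $g(\gamma_0)=\gamma_0^*$. By Lemma~\ref{chain}, the nonzero terms of a sum
\begin{equation}\label{sum}
\xi\ =\ \alpha+\sum_{i<N}c_i\beta_i\qquad(\alpha\in A,\ c_i\in\kk,\text{ almost all }c_i=0)
\end{equation}
have distinct values. These sums therefore form a space
$$E\ =\ A\oplus\bigoplus_{i<N}\kk\beta_i\qquad\text{with}\qquad E^\dagger\ =\ A^\dagger\cup\{\gamma_i:\ 1\le i\le N\}.$$
All $\gamma_i$ lie in $E$, so $E$ is admissible. Extend $f$ linearly to $g\colon E\to\Gamma$ by $g(\beta_i):=\beta_i^*$. Then $g(\gamma_i)=\gamma_i^*$ for all $i\le N$, using (c) for $i=N$. By (b), each nonzero term of~\eqref{sum} satisfies \eqref{check}. The $\gamma_i^*$ and $f(\alpha_i)$ form a chain over $B$, so Lemma~\ref{chain} and~(a) show that $g$ is strictly increasing on $E^\dagger$. Hence $g$ takes the dominant term of a nonzero sum \eqref{sum} to the dominant term of its image, and \eqref{check} holds for all $\xi\in E^{\ne}$.
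\end{proof}

\begin{cor}\label{elem}
Let $f\colon A\to B$ be in $\F$. Then for every formula $\phi$ and all tuples $c$ from $\kk$ and $\alpha$ from $A$ of the appropriate lengths,
$$\Ga\models\phi(c,\alpha)\quad\Longleftrightarrow\quad\Ga\models\phi\big(c,f(\alpha)\big).$$
\end{cor}
\begin{proof}
Use induction on $\phi$, for all $f$ at once. The atomic case holds by the definition of $\F$, and the connectives are trivial. For a scalar quantifier, use the same witness on both sides. For a vector quantifier, Proposition~\ref{ext} lets us extend $f$ or $f^{-1}$ so that its domain contains a given witness.
\end{proof}

\section{Discrete Definable Sets}

\noindent
We can now prove Theorem~\ref{thm}, in the slightly wider setting of Section~\ref{prelim}:

\begin{theorem}\label{main}
Let $(\Gamma,\psi)$ be an $H$-couple of Hahn type over $\kk$ satisfying \eqref{star}, and let $X\subseteq\Gamma$ be definable in $\Ga$, where the sort $\kk$ may carry extra relations. Then conditions \textup{(i)}, \textup{(ii)}, \textup{(iii)} of Theorem~\ref{thm} are equivalent.
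\end{theorem}
\begin{proof}
If the span $V$ of $X$ is finite-dimensional, then $\psi(V^{\ne})$ is finite, so some $\mu\in\Psi$ exceeds it. Each of the open cosets of $\Delta_\mu$ then contains at most one point of $V$. This gives (i)~$\Rightarrow$~(ii). Since $\Gamma$ has no isolated points, (ii)~$\Rightarrow$~(iii).

Suppose (i) fails; we show that $X$ has nonempty interior. Both ``$X$ contains $n$ linearly independent vectors'' and ``$X$ has nonempty interior'' are first-order statements. So we may pass to an elementary extension and assume that $\Ga$ is $\aleph_1$-saturated.

Take linearly independent $x_0,x_1,\dots\in X$, with span $V$. The set $\psi(V^{\ne})$ is countable and $\Psi$ has no largest element, so saturation gives $\mu\in\Psi$ with $\mu>\psi(V^{\ne})$. Put $\Delta:=\Delta_\mu$. Then $V\cap\Delta=\{0\}$, that is, the $x_i$ are linearly independent modulo $\Delta$.

By Lemma~\ref{hull} there is an admissible $A$ containing the vector parameters in a definition of $X$. Let $\alpha_0,\alpha_1,\dots$ span $A$ modulo $\Delta$. For each $n$ the condition
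$$y\in X,\qquad y\notin\Delta+\kk\alpha_0+\cdots+\kk\alpha_n$$
is first-order in $y$ and is met by one of the $x_i$. Saturation yields $\gamma\in X\setminus A$.

Apply Proposition~\ref{ext} to $\gamma$ and the identity map of $A$. For the resulting $\gamma^*$, every element of $\gamma^*+\Delta$ is the image of $\gamma$ under a map in $\F$ that fixes $A$ pointwise. By Corollary~\ref{elem}, $X$ contains the open set $\gamma^*+\Delta$.
\end{proof}

\section{Final Remarks}

\noindent
Closedness entered only through \eqref{star}. So Theorem~\ref{main} also covers couples of Hahn type with $\Psi=\{\gamma\in\Gamma:\gamma<0\}\ne\emptyset$, the condition studied by Pynn-Coates~\cite{PC} under the name ``gap-closed''.

That $\Psi$ is downward closed was used once, to find the vectors $\beta_i^*$, and this hypothesis cannot be dropped. The couple of logarithmic transseries (see \cite{GKP}) is the lexicographically ordered space $\bigoplus_n\R e_n$, where a vector whose first nonzero coordinate has index $n$ gets the value $e_0+\cdots+e_n$. It is of Hahn type over $\R$, and its set $\Psi$ has no largest element. Yet $\Psi$ is definable and discrete, and spans the whole space.

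The argument above replaces the proof of Theorem~\ref{thm} only. The quantifier elimination of \cite{AvdD,Rev} and the description of simple extensions in \cite{Rev} have other applications, and we have not reproved them.

\end{document}
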